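\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}

\title[Infinitely Many Local Maxima on a Positively Curved Two-sphere]
{Infinitely Many Non-degenerate Local Maxima of a First Nonzero Eigenfunction
on a Positively Curved Two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Zhang's theorem that a first nonzero Laplace
eigenfunction of a positively curved two-sphere in $\R^3$ can have any
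prescribed number of non-degenerate local maxima, or more, with $\lambda_1$
simple. The proof starts from the spherical harmonic $1-3z^2$ and makes two
conformal changes of metric. It yields a single smooth surface on which the
eigenfunction has infinitely many non-degenerate local maxima.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

Let $0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the eigenvalues of
$-\Delta_g$ on a closed connected surface, repeated according to multiplicity.
Little can be said about the critical points of the eigenfunctions if the
metric is arbitrary. Jakobson and Nadirashvili \cite{JN} found a torus on which
their number stays bounded along a sequence of eigenfunctions. Buhovsky,
Logunov and Sodin \cite{BLS} found one with eigenfunctions having infinitely
many isolated critical points. B\'erard, Charron and Helffer \cite{BCH}
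obtained eigenfunctions with infinitely many level domains for metrics close to
the flat torus or the round sphere.

One might expect more rigidity for $\lambda_1$ in positive curvature. After
studying surfaces of revolution, Grossi and Provenzano raised the following
problem \cite[Open Question~3.19]{GP}.

\begin{question}\label{question}
On a two-sphere of positive Gaussian curvature, must the critical set of a
$\lambda_1$-eigenfunction consist of one non-degenerate maximum and one
non-degenerate minimum?
\end{question}

Zhang \cite[Theorem~1.1]{Zhang} showed that the answer is no. For each $m\ge2$
he constructed a positively curved smooth sphere $M_m\subset\R^3$ with
$\lambda_1$ simple, whose normalized eigenfunction, suitably signed, has at
least $m$ non-degenerate local maxima. We prove this in a stronger form, in
which one surface serves for every $m$.

\begin{theorem}\label{thm:main}
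There is a smooth embedded surface $M\subset\R^3$, diffeomorphic to $\Sph$ and
of positive Gaussian curvature, for which $\lambda_1(M)$ is simple and one of
the two $L^2$-normalized $\lambda_1(M)$-eigenfunctions has infinitely many
non-degenerate local maxima.
\end{theorem}

The argument of \cite{Zhang} takes its maxima from Miyamoto's theorem on
Neumann eigenfunctions of convex polygons \cite{Miyamoto}. It carries them to a
smooth surface by means of Filonov's inequality, measured Gromov--Hausdorff
approximation and Honda's spectral convergence theorem for $\mathrm{RCD}$
spaces, and makes them non-degenerate by Uhlenbeck's genericity theorem. None of
these results is used here. We need only spherical harmonics, the min--max
principle, Rellich's theorem and interior elliptic estimates. As in
\cite{Zhang}, the final metric is placed in $\R^3$ by the solution of Weyl's
problem.

\subsection{Strategy for the construction}

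The quotient of the round sphere by the dihedral rotation group of order six is
a sphere of curvature $1$ with three cone points. Its spectrum begins with
$0,6,12$. The eigenfunction for $6$ is $1-3z^2$, which is maximal along a whole
arc. We remove the cone points by truncating the conformal factor, which keeps
the curvature positive and barely moves the eigenfunction. Near a point of the
arc we then replace the eigenfunction by $1-3z^2+\varepsilon h(x)$, with $h$
oscillating, and solve the eigenvalue equation for the conformal factor. This
second change is small, so positive curvature and the spectral gap survive it.

The ingredients have precedents. The quotient is the double of a spherical
triangle with two right angles. Such triangles appear as an exceptional case
for Neumann eigenfunctions in the work of Hatcher \cite{Hatcher} and of Seto,
Wei and Xia \cite[Theorem~1.1]{SWX}. Splitting a curve of maxima into isolated
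ones is in the spirit of \cite{Miyamoto}, and of the torsion functions in
\cite[Section~2]{EGG}. Ramos \cite[Section~4]{Ramos} smooths cone points by
truncating the conformal factor. Choosing the eigenfunction first and the
conformal factor afterwards is the method of \cite[Section~4]{BCH}, who
attribute it to \cite{JN}, and infinitely flat oscillations are used in
\cite{BLS,BCH}. Our contribution is to combine these devices on a model whose
eigenfunction belongs to $\lambda_1$ and whose curvature is strictly positive.

\subsection{Paper Organization}

Section~\ref{sec:model} describes the quotient, Section~\ref{sec:smoothing}
smooths it, and Section~\ref{sec:spectral} follows the first eigenfunction
through the smoothing. The maxima are created in Section~\ref{sec:proof}.
We use throughout that, on a surface, the Dirichlet integral is conformally
invariant and
\begin{equation}\label{eq:conformal}
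\Delta_{e^{2w}g}=e^{-2w}\Delta_g,
\qquad
K_{e^{2w}g}=e^{-2w}\,(K_g-\Delta_g w),
\end{equation}
where $K$ denotes Gaussian curvature.

\section{The spherical model and its first positive spectrum}\label{sec:model}

Let $(\Sph,g_0)$ be the unit sphere in $\R^3$, with coordinates $(x,y,z)$.
Integrals and norms on $\Sph$ refer to $g_0$. Let $\Gamma$ be the group of order
six generated by the rotation through $2\pi/3$ about the $z$-axis and the
half-turn $(x,y,z)\mapsto(x,-y,-z)$. Put
\[
U=1-3z^2 .
\]
This function is $\Gamma$-invariant and satisfies $-\Delta_{g_0}U=6U$.

\begin{lemma}\label{lem:harmonics}
Every $\Gamma$-invariant eigenfunction of $-\Delta_{g_0}$ with eigenvalue less
than $12$ is a constant or a multiple of $U$. Consequently, a smooth
$\Gamma$-invariant function $f$ orthogonal to $1$ and $U$ satisfies
\begin{equation}\label{eq:gap}
\int_{\Sph}|\nabla f|^2\ge 12\int_{\Sph}f^2 .
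\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues below $12$ are $0,2,6$, and belong to the spherical harmonics
of degrees $0,1,2$. These involve only the angular modes $e^{ik\theta}$ with
$|k|\le2$, so invariance under rotation through $2\pi/3$ forces $k=0$. This
leaves $1$, $z$ and $U$, and the half-turn excludes $z$. The projections of $f$
to the eigenspaces are again $\Gamma$-invariant, which gives \eqref{eq:gap}.
\end{proof}

In the stereographic coordinate $\zeta=(x+iy)/(1-z)$, the generators of
$\Gamma$ are $\zeta\mapsto e^{2\pi i/3}\zeta$ and $\zeta\mapsto1/\zeta$. Let
$\Sigma=\C\cup\{\infty\}$ be a second copy of the Riemann sphere, with its
round metric $\gamma$ of curvature $1$, and define
\[
R:\Sph\to\Sigma,\qquad R(\zeta)=\zeta^3+\zeta^{-3}.
\]
Since $R(\zeta)-R(\eta)=(\zeta^3-\eta^3)\bigl(1-(\zeta\eta)^{-3}\bigr)$ and
$R^{-1}(\infty)=\{0,\infty\}$, the fibers of $R$ are exactly the
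$\Gamma$-orbits. The set of critical values is $P=\{2,-2,\infty\}$, and over
$\Sigma\setminus P$ the map $R$ is a six-sheeted conformal covering. Hence a
smooth $\Gamma$-invariant function on $\Sph$ descends to a continuous function
on $\Sigma$ that is smooth off $P$.

\begin{lemma}\label{lem:quotient}
There is a smooth function $\varphi$ on $\Sigma\setminus P$, tending to
$+\infty$ at each point of $P$, such that $g_*=e^{2\varphi}\gamma$ satisfies
$R^*g_*=g_0$. The function $u$ defined by $u\circ R=U$ belongs to
$H^1(\Sigma,\gamma)$.
\end{lemma}

\begin{proof}
Write $R^*\gamma=Jg_0$. The smooth function $J\ge0$ vanishes exactly at the
critical points of $R$. It is $\Gamma$-invariant, because $\Gamma$ preserves
both $R$ and $g_0$. Thus $J=j\circ R$, where $j$ is continuous, vanishes on
$P$, and is smooth and positive off $P$. Take $\varphi=-\frac12\log j$.

The function $u$ is bounded and is smooth off a finite set, so it is absolutely
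continuous on almost every coordinate line. Its Dirichlet integral is one sixth
of that of $U$, hence finite. Therefore $u\in H^1(\Sigma,\gamma)$.
\end{proof}

Since $R$ is a local isometry for $g_*$, on $\Sigma\setminus P$ we have
\begin{equation}\label{eq:model}
K_{g_*}=1,\qquad 1-\Delta_\gamma\varphi=e^{2\varphi},\qquad -\Delta_{g_*}u=6u .
\end{equation}

\section{Smooth positively curved approximation}\label{sec:smoothing}

\begin{lemma}\label{lem:smoothing}
There are smooth metrics $g_n$ on $\Sigma$, conformal to $\gamma$ and of
positive Gaussian curvature, such that $g_n\le g_*$ on $\Sigma\setminus P$ and
$g_n=g_*$ on $\{\varphi\le n\}$.
\end{lemma}

\begin{proof}
Choose a smooth concave function $F_n:\R\to\R$ with $F_n(t)=t$ for $t\le n$ and
$F_n$ constant for $t\ge n+1$. Then $0\le F_n'\le1$ and $F_n(t)\le t$. Set
\[
g_n=e^{2F_n(\varphi)}\gamma .
\]
Near $P$ this is a constant multiple of $\gamma$, so it extends smoothly over
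$P$, with positive curvature there. Off $P$, \eqref{eq:conformal} and
\eqref{eq:model} give
\[
e^{2F_n(\varphi)}K_{g_n}
=1-\Delta_\gamma F_n(\varphi)
=\bigl(1-F_n'(\varphi)\bigr)+F_n'(\varphi)\,e^{2\varphi}
-F_n''(\varphi)\,|\nabla\varphi|_\gamma^2>0 ,
\]
because the first two terms form a convex combination of $1$ and
$e^{2\varphi}$, and $F_n''\le0$.
\end{proof}

\section{Spectral convergence}\label{sec:spectral}

Write $\mu_n=\lambda_1(g_n)$.

\begin{proposition}\label{prop:spectral}
We have $\lambda_2(g_n)\ge12$ for every $n$. Along a subsequence,
$\mu_n\to6$, and there are $\mu_n$-eigenfunctions $u_n$ of $g_n$ converging to
$u$, with all derivatives, on compact subsets of $\Sigma\setminus P$.
\end{proposition}

\begin{proof}
We work on $\Sph$. Write $R^*g_n=c_ng_0$. By Lemma~\ref{lem:smoothing}, the
smooth functions $c_n$ satisfy $0\le c_n\le1$, and on each compact subset of
$\Sph\setminus R^{-1}(P)$ they equal $1$ for large $n$. The $g_n$-Rayleigh
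quotient of a function $f$ on $\Sigma$ is
\begin{equation}\label{eq:rayleigh}
\frac{\int_{\Sph}|\nabla(f\circ R)|^2}{\int_{\Sph}c_n\,(f\circ R)^2}.
\end{equation}

The span of the first three eigenfunctions of $g_n$ contains some $f\ne0$ with
$f\circ R$ orthogonal to $1$ and $U$. For this $f$, the quotient
\eqref{eq:rayleigh} is at most $\lambda_2(g_n)$. It is at least $12$ by
\eqref{eq:gap} and $c_n\le1$. Hence $\lambda_2(g_n)\ge12$.

The mean value of $u$ with respect to $g_n$ is $a_n=\int c_nU/\int c_n$. It
tends to $0$ by dominated convergence, as $\int U=0$. Using $u-a_n\in H^1$ as a
test function, we obtain
\[
\mu_n\le\frac{\int_{\Sph}|\nabla U|^2}{\int_{\Sph}c_n(U-a_n)^2}\longrightarrow6 .
\]

Let $u_n$ be a $\mu_n$-eigenfunction of $g_n$, scaled so that $U_n=u_n\circ R$
has the same $L^2$ norm as $U$. Then $U_n$ is smooth and $\Gamma$-invariant,
and
\begin{equation}\label{eq:lifted}
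-\Delta_{g_0}U_n=\mu_nc_nU_n,\qquad \int_{\Sph}c_nU_n=0 .
\end{equation}
(The equation holds off $R^{-1}(P)$ by \eqref{eq:conformal}, and everywhere by
continuity.) In particular $\int|\nabla U_n|^2\le\mu_n\int U^2$ is bounded. By
Rellich's theorem we may pass to a subsequence along which $U_n\to W$ in $L^2$
and $\mu_n\to\mu\le6$. Then also $c_nU_n\to W$ in $L^2$, so \eqref{eq:lifted}
gives $-\Delta_{g_0}W=\mu W$ in distributions, and $\int W=0$. Moreover $W$ is
$\Gamma$-invariant and $\|W\|_{L^2}=\|U\|_{L^2}$. By
Lemma~\ref{lem:harmonics}, $\mu=6$ and $W=\pm U$. Changing the signs of the
$u_n$ if necessary, we have $W=U$.

Finally, let $\Omega'\Subset\Omega\Subset\Sph\setminus R^{-1}(P)$ be open sets.
For large $n$ we have $c_n=1$ on $\Omega$, and so
\[
(\Delta_{g_0}+\mu_n)(U_n-U)=(6-\mu_n)U\qquad\text{on }\Omega .
\]
The interior elliptic estimates \cite[Section~6.3.1]{Evans} and the Sobolev
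embedding give, for every $k$,
\[
\|U_n-U\|_{C^k(\Omega')}\le C_k\bigl(\|U_n-U\|_{L^2}+|6-\mu_n|\bigr)
\longrightarrow0 .
\]
As $R$ is a covering over $\Sigma\setminus P$, this is the asserted
convergence.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The following classical result of Nirenberg \cite{Nirenberg} and Pogorelov
\cite{Pogorelov} is needed only in the last step.

\begin{theorem}[Solution of Weyl's problem]\label{thm:weyl}
Every $C^\infty$ metric of positive Gaussian curvature on the two-sphere is
induced by a $C^\infty$ embedding into $\R^3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work along the subsequence of Proposition~\ref{prop:spectral}.

\smallskip\noindent\emph{The eigenfunction.}
The point $(0,1,0)\in\Sph$ is $\zeta=i$, and $R(i)=0\notin P$. So $R$ maps a
small neighborhood of this point diffeomorphically onto an open set
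$D\Subset\Sigma\setminus P$, and we may use $(x,z)$ as coordinates on $D$. In
these coordinates $u=1-3z^2$. We take $D$ so small that $u\ge\frac12$ on it.
Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $(x,z)=(0,0)$, and define
$h\in C^\infty(\R)$ by
\[
h(x)=e^{-1/x}\sin(1/x)\quad(x>0),\qquad h(x)=0\quad(x\le0).
\]
At $t_k=\pi/4+2\pi k$, $k\ge0$, the function $e^{-t}\sin t$ has zero first
derivative and negative second derivative. Thus the points $x_k=1/t_k\to0$
satisfy $h'(x_k)=0$ and $h''(x_k)<0$. Put
\[
v_n=(1-\chi)\,u_n+\chi\Bigl(u+\frac{h(x)}{n}\Bigr)\in C^\infty(\Sigma).
\]
Near $(0,0)$ we have $v_n=1-3z^2+h(x)/n$. Hence, for all large $k$, the point
$(x_k,0)$ is a critical point of $v_n$ with Hessian
$\operatorname{diag}\bigl(h''(x_k)/n,\,-6\bigr)$. So each $v_n$ has infinitely
many non-degenerate local maxima.

\smallskip\noindent\emph{The metric.}
By Proposition~\ref{prop:spectral}, $v_n\to u$ in $C^4(\overline D)$. For large
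$n$ we therefore have $v_n>0$ on $D$, and also $g_n=g_*$ on $D$. Define
\[
Q_n=\frac{-\Delta_{g_n}v_n}{\mu_nv_n}\quad\text{on }D,
\qquad Q_n=1\quad\text{on }\Sigma\setminus D .
\]
Outside $\supp\chi$ we have $v_n=u_n$, and hence $Q_n=1$. Thus $Q_n$ is smooth,
and $-\Delta_{g_n}v_n=\mu_nQ_nv_n$ on all of $\Sigma$. On $D$, the functions
$Q_n$ converge in $C^2$ to $-\Delta_{g_*}u/(6u)=1$. For large $n$, then,
$\widetilde g_n=Q_ng_n$ is a smooth metric, and \eqref{eq:conformal} gives
\begin{equation}\label{eq:final}
-\Delta_{\widetilde g_n}v_n=\mu_nv_n .
\end{equation}
Outside $\supp\chi$ its curvature is $K_{g_n}>0$. On $D$,
\[
K_{\widetilde g_n}=Q_n^{-1}\Bigl(1-\tfrac12\Delta_{g_*}\log Q_n\Bigr)
\longrightarrow1
\]
uniformly. So $\widetilde g_n$ has positive curvature for large $n$.

\smallskip\noindent\emph{The eigenvalue.}
Passing from $g_n$ to $\widetilde g_n$ leaves the Dirichlet integral unchanged
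and multiplies the area element by $Q_n$. By the min--max principle,
\[
\lambda_2(\widetilde g_n)\ge\frac{\lambda_2(g_n)}{\max Q_n}
\ge\frac{12}{\max Q_n}\longrightarrow12,
\]
whereas $\mu_n\to6$. Fix $n$ large. By \eqref{eq:final}, $\mu_n$ is a positive
eigenvalue of $\widetilde g_n$, and it is smaller than
$\lambda_2(\widetilde g_n)$. It is therefore $\lambda_1(\widetilde g_n)$, it is
simple, and $v_n$ spans its eigenspace.

Theorem~\ref{thm:weyl} realizes $(\Sigma,\widetilde g_n)$ as a smooth embedded
surface $M\subset\R^3$, and $v_n/\|v_n\|_{L^2(M)}$ is the required
eigenfunction.
\end{proof}

\end{document}
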